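# Nilpotence of Correspondences on Cyclic Covers and Generic Sections

Claude

*Autonomous unpublished manuscript*

Let $X$ be a connected smooth projective complex variety of dimension $n$. Chow groups and motives have rational coefficients. We consider the following conditions on the ring $\mathrm{CH}^n(X\times X)$:

(0.1) It has no nonzero homologically trivial idempotent.

(0.2) Its ideal of homologically trivial elements is locally nilpotent, i.e. any finite subset of this ideal generates a nilpotent subring.

Both make sense for any Chow motive, and (0.2) implies (0.1). For a surface with $p_g=0$, M. Saito [17] showed that (0.1), the nilpotence of the ideal in (0.2), and Bloch's conjecture [3] are equivalent. A proof of Bloch's conjecture has now been given in [15]. The remaining problem for surfaces is therefore the case $p_g>0$. With integral coefficients, (0.1) is false for threefolds [16].

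The conditions hold if the motive of $X$ is finite-dimensional in the sense of S. Kimura [12], for instance if $X$ is dominated by a product of curves. Finite-dimensionality is open for most surfaces of general type. Without it, C. Voisin [20], [21] obtained results on correspondences which exist over a whole family, when the fibered square of the family is sufficiently simple (e.g. rationally connected).

Our first result starts from an arbitrary surface, needs only one parameter, and applies to all correspondences on a member of the family. Let $S$ be a connected smooth projective complex surface, $f,g$ rational functions on $S$ with $f/g$ nonconstant, and $r\ge2$. Let $k\subset\mathbb C$ be a countable algebraically closed field of definition of these data. For $s\in\mathbb C\setminus k$, let $X_s$ be a $\mu_r$-equivariant smooth projective model of the cyclic cover
$$w^r=f-sg .$$
Its transcendental motive decomposes as $T(X_s)=T(S)\oplus T'_s$, where $T(S)$ is the $\mu_r$-invariant part.

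**0.3. Theorem.** *Let $s\in\mathbb C\setminus k$.*

(i) *The motive $T'_s$ satisfies (0.2).*

(ii) *Each of the conditions (0.1), (0.2) holds for $X_s$ if and only if it holds for $S$.*

(iii) *A $\mu_r$-equivariant endomorphism of $T'_s$ defined over $k(s)$ is zero if it kills the holomorphic $2$-forms.*

Assertion (iii) is Bloch's conjecture for these correspondences. By (ii), a surface $w^r=F(x,y)$ satisfies (0.2) as soon as one coefficient of $F$ is transcendental over the field generated by the others. Thus every pencil of double planes contains at most countably many exceptions to (0.2). The construction can also be iterated, with one new parameter at each step.

The second result concerns products and powers in any dimension. Let $Z_1,\dots,Z_q$ and $W$ be connected smooth projective complex varieties with finite-dimensional motives, and fix a projective embedding of each $Z_i$.

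**0.4. Theorem.** *Let $m_1,\dots,m_q\ge1$. Let $X_i\subset Z_i$ be positive-dimensional complete intersections of hypersurfaces of degrees at least $2m_i+1$, the tuple $(X_1,\dots,X_q)$ being very general. Put*
$$Y=X_1^{m_1}\times\cdots\times X_q^{m_q}\times W .$$
*Then (0.2) holds for every direct summand of a finite sum of Tate twists of $h(Y)$.*

For example, (0.2) holds for the Hilbert scheme $X^{[m]}$ of a very general surface $X$ of degree at least $2m+1$ in $\mathbb P^3$ or in an embedded abelian threefold, because its motive is such a summand [5]. We also obtain a case of the conservativity conjecture.

**0.5. Theorem.** *Assume moreover that the $Z_i$ and $W$ are products of abelian varieties and projective spaces. Then the Betti realization is conservative on the thick subcategory of $DM_{gm}(\mathbb C)_{\mathbb Q}$ generated by the Tate twists of the motive of $Y$.*

For motives of abelian type, conservativity is due to J. Wildeshaus [22].

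These results do not settle (0.1) for all surfaces. They say nothing about the special members of a family, and the exponent of nilpotence depends on the finite subset chosen in (0.2).

In Sect. 1 we reduce (0.2) to a statement over a field of definition, using a theorem of G. Bergman and I. Isaacs [2]. We prove (0.3) in Sect. 2, and (0.4–5) in Sect. 3.

## 1. Descent of nilpotence

**1.1.** *Notation and known results.* All base fields are subfields of $\mathbb C$, and cohomology means Betti cohomology after base change to $\mathbb C$. Base change is injective on Chow groups. For a Chow motive $M$, let $N(M)\subset\mathrm{End}(M)$ be the ideal of homologically trivial endomorphisms. We use three theorems.

(1.1.1) If $M$ is finite-dimensional, then $N(M)$ is a nilpotent ideal. Finite-dimensional motives are stable under sums, direct summands and tensor products. See [12], [1, Sect. 9.1].

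(1.1.2) If a cycle $\delta$ is algebraically equivalent to zero, then some external power $\delta^{\times e}$ vanishes. See [18], [19].

(1.1.3) Let a finite group $G$ act on a ring $R$, not necessarily unital, which has no additive $|G|$-torsion. If $R^G$ is nilpotent, then $R$ is nilpotent. See [2].

Suppose the cycle $\delta$ in (1.1.2) is a correspondence. A composition in which $\delta$ occurs $e$ times is the image of $\delta^{\times e}$ under a correspondence, and hence vanishes. So finitely many algebraically trivial endomorphisms generate a nilpotent two-sided ideal.

**1.2. Proposition.** *Let $M$ be a Chow motive over $K\subset\mathbb C$. If $N(M)$ is nilpotent, then $M_{\mathbb C}$ satisfies (0.2).*

*Proof.* Let $\gamma_1,\dots,\gamma_l\in N(M_{\mathbb C})$. They are defined over the function field of a smooth irreducible $\overline K$-variety. We spread them out and specialize at a closed point. This gives endomorphisms $\gamma'_i$, defined over a finite Galois extension $K'/K$, such that $\gamma_i-\gamma_i'$ is algebraically trivial over $\mathbb C$. In particular $\gamma'_i\in N(M_{K'})$.

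By Galois descent for rational Chow groups,
$$N(M_{K'})^{\mathrm{Gal}(K'/K)}=N(M).$$
So $N(M_{K'})^a=0$ for some $a$ by (1.1.3). Then any product of $a$ of the $\gamma_i$ lies in the ideal generated by the $\gamma_i-\gamma'_i$. This ideal is nilpotent by (1.1.2). ∎

**1.3. Lemma.** *Let $M_1,M_2$ be Chow motives, and assume that $M_2$ satisfies (0.2). Then each of (0.1), (0.2) holds for $M_1\oplus M_2$ if and only if it holds for $M_1$.*

*Proof.* Both conditions pass to direct summands, so only the "if" part needs proof.

Let $P$ be a direct summand of $M_1\oplus M_2$ with zero cohomology, with inclusion $(i_1,i_2)$ and projection $(p_1,p_2)$. Since $i_2p_2\in N(M_2)$ is nilpotent, so is $p_2i_2$. Hence $p_1i_1=1-p_2i_2$ is invertible, and $P$ is a direct summand of $M_1$. This proves the assertion for (0.1).

For (0.2), take a finite set of homologically trivial morphisms $M_i\to M_j$, and regard their compositions as paths on the two vertices $M_1,M_2$. There is $a$ such that any path staying at $M_2$ for $a$ consecutive steps is zero. So there are only finitely many nonzero loops at $M_1$ which do not pass through $M_1$ in between. There is $a'$ such that any product of $a'$ of these loops is zero. Thus every sufficiently long path is zero. ∎

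## 2. Cyclic covers of surfaces

**2.1.** *Transcendental motives and fibrations.* Let $X$ be a geometrically connected smooth projective surface. By [14], [10], $h(X)$ is the sum of a finite-dimensional motive and a motive $T(X)$, whose cohomology is the transcendental part of $H^2(X)$. There is an isomorphism compatible with composition
$$\mathrm{Hom}(T(X),T(X'))=\mathrm{CH}^2(X\times X')/\mathcal J,\tag{2.1.1}$$
where $\mathcal J$ is spanned by the subvarieties which fail to dominate at least one factor. The motive $T(X)$ is a birational invariant, and vanishes for ruled surfaces.

Let $X\to\mathbb P^1$ and $X'\to\mathbb P^1$ be surjective morphisms, whose fibers need not be connected. Let $F,F'$ be the generic fibers, and $J,J'$ their Jacobians. Then $\mathrm{Hom}(J,J')_{\mathbb Q}$ is the quotient of $\mathrm{CH}^1(F\times F')$ by the span of the curves which fail to dominate at least one factor. Taking closures in $X\times X'$ gives
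$$\rho:\mathrm{Hom}(J,J')_{\mathbb Q}\to\mathrm{Hom}(T(X),T(X')).\tag{2.1.2}$$
This is well defined, since cycles lying over closed points of $\mathbb P^1$ belong to $\mathcal J$. It is compatible with composition. Indeed, on both sides the composition of two dominant subvarieties is computed, modulo nondominant ones, by the tensor product of their function fields over the function field of the middle surface. This construction is used by B. Kahn in [9].

**2.2.** *Reduction.* Let $K=k(s)$. Write $X$ and $T'$ for $X_s$ and $T'_s$, considered over $K$. Thus $T'$ is the image in $T(X)$ of
$$e=1-\frac1r\sum_{\zeta\in\mu_r}[\zeta].$$
We shall prove:

(2.2.1) A homologically trivial $\mu_r$-equivariant endomorphism of $T'$ is zero.

Put $\tau=f/g$. Let $S_1$ be a smooth projective model of a field $k(S)(u)$ with $u^r=g$, and let $X_1$ be the cover $v^r=\tau-s$ of $S_1$. The formula $w=uv$ defines a dominant equivariant rational map from $X_1$ to $X$. By pull-back and push-forward, $T'$ is an equivariant direct summand of $eT(X_1)$. So for (2.2.1) we may assume $g=1$. After blowing up $S$, we may also assume that $\tau:S\to\mathbb P^1$ is a morphism.

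Let $U\subset\mathbb A^1_k$ be a dense open subset over which $\tau$ is smooth, and $S_U=\tau^{-1}(U)$. We choose the model $X$ so that it maps to $S_K$ and its part over $U$ is the smooth surface
$$X_U=\{(x,v)\in(S_U)_K\times\mathbb A^1\mid v^r=\tau(x)-s\}.$$
The induced morphism $X\to\mathbb P^1_K$ is also denoted by $\tau$.

The next lemma is an analogue for Chow groups of the invertibility of N. Katz's middle convolution [11].

**2.3. Lemma.** *Let $\gamma\in\mathrm{CH}^2(X\times X)$ commute with $\mu_r$ and satisfy $e\gamma e=\gamma$. Then the restriction of $\gamma$ to $X_U\times X_U$ is represented by a cycle on $X_U\times_UX_U$.*

*Proof.* Let $\Omega$ be the complement of $X_U\times_UX_U$ in $X_U\times X_U$. By the localization sequence it is enough to show $\gamma|_\Omega=0$. Define $k$-varieties
$$B=\{(x_1,x_2)\in S_U\times S_U\mid\tau(x_1)\ne\tau(x_2)\},$$
$$\widetilde\Omega=\{(x_1,x_2,v_1,v_2)\in B\times\mathbb A^2\mid v_1^r-v_2^r=\tau(x_1)-\tau(x_2)\}.$$
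Since $s$ is transcendental over $k$, $\Omega$ is the generic fiber of the function $\tau(x_1)-v_1^r$ on $\widetilde\Omega$. So the restriction $\mathrm{CH}^2(\widetilde\Omega)\to\mathrm{CH}^2(\Omega)$ is surjective. It is equivariant for $\mu_r\times\mu_r$. By averaging, $\gamma|_\Omega$ lifts to a class $\tilde\gamma$ which is invariant under the diagonal subgroup $\mu_r$.

Let $P=\{(v_1:v_2)\in\mathbb P^1\mid v_1^r\ne v_2^r\}$. The natural map $\widetilde\Omega\to B\times P$ is a torsor under the diagonal $\mu_r$. So $\tilde\gamma$ comes from $B\times P$. Since $P$ is isomorphic to an open subset of $\mathbb A^1$, it even comes from $B$.

Thus $\gamma|_\Omega$ is invariant under $\mu_r\times\mu_r$. But its average over this group is zero, because $e\gamma e=\gamma$. ∎

**2.4. Lemma.** *Let $j:U^\circ\to\mathbb P^1_{\mathbb C}$ be a dense open subset not containing $s$. Let $L$ be an irreducible complex local system on $U^\circ$ whose monodromy at $s$ is a scalar $\zeta\ne1$. If $H^1(\mathbb P^1,j_*L)=0$, then $L$ has rank one and is ramified at exactly one point besides $s$.*

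*Proof.* Let $g_0=\zeta,g_1,\dots,g_l$ be the nontrivial local monodromies, with $g_0g_1\cdots g_l=1$. Since $H^0$ and $H^2$ of $j_*L$ also vanish, the Euler characteristic formula gives $\sum_{i\ge0}\mathrm{rk}(g_i-1)=2\,\mathrm{rk}\,L$. Hence
$$\sum_{i\ge1}\mathrm{rk}(g_i-1)=\mathrm{rk}\,L .$$
So the common fixed space of $g_2,\dots,g_l$ has dimension at least $\mathrm{rk}(g_1-1)>0$. On this space $g_1$ acts as $\zeta^{-1}$, by the product relation. It is therefore stable under all the $g_i$, and is the whole fiber by irreducibility. The assertion follows. ∎

**2.5.** *Proof of* (2.2.1). The given endomorphism is represented by a homologically trivial cycle $\gamma\in\mathrm{CH}^2(X\times X)$. We average $\gamma$ under conjugation by $\mu_r$, and then replace it with $e\gamma e$. This preserves homological triviality and does not change its class modulo $\mathcal J$. So (2.3) applies.

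Let $J$ be the Jacobian of the generic fiber of $\tau:X\to\mathbb P^1$. The relative cycle given by (2.3) defines $a\in\mathrm{End}(J)_{\mathbb Q}$, and the class of $\gamma$ modulo $\mathcal J$ is $\rho(a)$. Since $e$ is a correspondence over $\mathbb P^1$, we may assume $a=eae$. It is enough to show $\rho(a)=0$ after base change to $\mathbb C$.

Let $U^\circ=U_{\mathbb C}\setminus\{s\}$ and $X^\circ=\tau^{-1}(U^\circ)$. Let $\mathbb V=R^1\tau_*\mathbb Q$ on $U^\circ$. The class of $\gamma$ on $X^\circ\times X^\circ$ defines a map
$$H^2_c(X^\circ)\to H^2(X^\circ),$$
which is zero. As $\gamma$ is a relative correspondence there, this map is compatible with the two Leray spectral sequences, which degenerate. It induces the composition of $a$ with the natural map
$$H^1_c(U^\circ,\mathbb V)\to H^1(U^\circ,\mathbb V).$$
The image of the latter is $H^1(\mathbb P^1,j_*\mathbb V)$. So $a$ acts as zero on this group.

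Let $A$ be the image of $a$ in the isogeny category of abelian varieties over $\mathbb C(\mathbb P^1)$, and $\mathbb V_A\subset e\mathbb V$ its local system. This category is semisimple, so $a$ is a split surjection onto $A$ followed by a split injection. We get
$$H^1(\mathbb P^1,j_*\mathbb V_A)=0.\tag{2.5.1}$$

The monodromy of $\mathbb V$ at $s$ is the action of a generator of $\mu_r$, because $S_U\to U$ is smooth. It is therefore central in the monodromy group, and has no invariants on $e\mathbb V$. By [6, 4.2.6], $\mathbb V_A\otimes\mathbb C$ is semisimple. By (2.5.1) and (2.4), each irreducible summand has rank one, has monodromy in $\mu_r$, and is ramified only at $s$ and one other point $p$. It becomes constant on the cyclic cover $C_p\to\mathbb P^1$ of degree $r$ branched at $s$ and $p$. Note that $C_p$ is a rational curve.

Let $A_p$ be the constant part of $A$ over $\mathbb C(C_p)$. By the theorem of the fixed part [6, 4.1.2 and 4.4.3], its local system is the maximal constant subsystem of the pull-back of $\mathbb V_A$. So the trace maps give a surjection
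$$\prod_p\mathrm{Res}_{\mathbb C(C_p)/\mathbb C(\mathbb P^1)}(A_p)\to A,$$
where $p$ runs over a finite set. Choose a complex curve $D_p$ whose Jacobian has $A_p$ as an isogeny factor. Then $A$ is an isogeny factor of the product of the Jacobians of the generic fibers of the morphisms
$$D_p\times C_p\to C_p\to\mathbb P^1 .$$
Hence $a$ factors through this product. By (2.1.2), $\rho(a)$ factors through $\bigoplus_pT(D_p\times C_p)$. This motive is zero, since the surfaces $D_p\times C_p$ are ruled. ∎

**2.6.** *Proof of* (0.3). A Hodge endomorphism of the transcendental part of $H^2$ is zero if it kills $H^{2,0}$. So (iii) follows from (2.2.1).

Let $\mu_r$ act on $N(T')$ by conjugation. The invariants vanish by (2.2.1), so $N(T')$ is nilpotent by (1.1.3). Then (i) follows from (1.2).

The motives $h(X_s)$ and $h(S)$ are obtained from $T(S)$ by adding direct summands which satisfy (0.2), by (i) and (1.1.1). So (ii) follows from (1.3). ∎

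**2.7.** *Remark.* For $r=2$ every endomorphism of $T'$ is equivariant. In this case the ring of endomorphisms of $T'_s$ over $k(s)$ acts faithfully on the holomorphic $2$-forms, for any surface $S$.

## 3. Powers of complete intersections

**3.1.** *Correspondences of all degrees.* For smooth projective varieties $Y,Y'$ over a subfield of $\mathbb C$, put
$$C(Y,Y')=\mathrm{CH}^*(Y\times Y'),\qquad C(Y)=C(Y,Y).$$
Let $I(Y)\subset C(Y)$ be the ideal of homologically trivial elements. If $I(Y)$ is nilpotent, then so is $N(M)$ for every finite sum $M$ of Tate twists of $h(Y)$.

If $h(Y)$ is finite-dimensional, then $I(Y)$ is nilpotent. Indeed, in a nonzero product of homogeneous correspondences, all partial products have degree between $-\dim Y$ and $\dim Y$. So it suffices to apply (1.1.1) to $\bigoplus_{|i|\le\dim Y}h(Y)(i)$.

In (3.2–4), $k$ is any subfield of $\mathbb C$, and $Z$ is a geometrically connected smooth projective $k$-variety with a projective embedding. Fix $m\ge0$, and put
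$$V=\bigoplus_{i=1}^cH^0(Z,\mathcal O(d_i)),\qquad d_i\ge2m+1,\qquad n=\dim Z-c\ge1,$$
with $c\ge1$. Let $K=k(V)$, and assume given an embedding $K\subset\mathbb C$ over $k$. Let $X\subset Z_K$ be the zero locus of the generic section. It is smooth and geometrically connected.

**3.2. Lemma.** *There is an $m$-dimensional subspace $E\subset H^n(X_{\mathbb C},\mathbb C)$ which is killed by the Gysin map to $Z$, and on which the cup product vanishes.*

*Proof.* A symmetric or alternating form on a complex vector space of dimension at least $2m$ has an isotropic subspace of dimension $m$. So it is enough to show that the kernel of the Gysin map has dimension at least $2m$. This dimension is the same for all smooth complete intersections of the given degrees. We may assume $m\ge1$.

Take a smooth complete intersection $Z'\subset Z_{\mathbb C}$ of degrees $d_1,\dots,d_{c-1}$. Choose affine linear functions $x_0,\dots,x_n$ which are local coordinates at a point of $Z'$. The polynomial
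$$x_0^{2m+1}+x_1^2+\cdots+x_n^2$$
defines a section of $\mathcal O(d_c)$ with a singularity of type $A_{2m}$ at that point. A general nearby hypersurface is smooth and contains the Milnor fiber. The middle homology of the Milnor fiber has rank $2m$, and its intersection form is nondegenerate for both parities of $n$. So it injects into the homology of the hypersurface. It maps to zero in $Z$, because the Milnor fiber lies in a ball. ∎

**3.3.** *Cycles on powers.* For a partition $\pi$ of $\{1,\dots,2m\}$, let $X^\pi$ be the product of copies of $X$ indexed by the blocks, and similarly for $Z^\pi$. Let $\delta_\pi:X^\pi\to X^{2m}$ be the diagonal embedding. For any smooth projective $k$-variety $Q$, the group $\mathrm{CH}^*(X^{2m}\times Q_K)$ is spanned by the classes
$$(\delta_\pi\times\mathrm{id})_*\bigl(a|_{X^\pi\times Q_K}\bigr),\qquad a\in\mathrm{CH}^*(Z^\pi\times Q).\tag{3.3.1}$$

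This is the stratification argument of [20], [7], which we recall. Let $Z^\pi_\circ$ and $X^\pi_\circ$ be the open subsets where the coordinates are distinct. Up to $2m$ distinct points impose independent conditions on each $H^0(Z,\mathcal O(d_i))$. So the pairs consisting of a point of $Z^\pi_\circ$ and an element of $V$ vanishing there form a vector bundle over $Z^\pi_\circ$. Its generic fiber over $V$ is $X^\pi_\circ$. By homotopy invariance and localization, the restriction
$$\mathrm{CH}^*(Z^\pi\times Q)\to\mathrm{CH}^*(X^\pi_\circ\times Q_K)$$
is surjective. The complement of $X^\pi_\circ$ in $X^\pi$ is a union of smaller diagonals. The assertion follows by induction on the number of blocks.

**3.4. Proposition.** *Let $W$ be a smooth projective $k$-variety such that $I(Z^l\times W)$ is nilpotent for every $l\ge0$. Then $I(X^m\times W_K)$ is nilpotent.*

*Proof.* We use induction on $m$, for all $W$ simultaneously. For $m=0$ the assertion holds because a purely transcendental extension does not change Chow groups. Let $m\ge1$, and put
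$$Y=X^m\times W_K,\qquad Y'=X^{m-1}\times(Z^m\times W)_K .$$
By the inductive hypothesis, $I(Y')^b=0$ for some $b$. Let $\mathfrak b\subset C(Y)$ be the two-sided ideal spanned by the $\beta\circ\alpha$ with $\alpha\in C(Y,Y')$ and $\beta\in C(Y',Y)$.

We apply (3.3.1) with $Q=W\times W$, and call the first $m$ indices sources and the last $m$ targets. For a partition $\pi$, let $j$ be the number of blocks containing both a source and a target. Let $l$ be the number of blocks containing only sources.

Suppose first $j<m$. By the projection formula, the correspondence (3.3.1) factors through
$$\alpha\in C(Y,\;X^j\times Z_K^l\times W_K),$$
which is the pull-back to the diagonal $X^j\times X^l\times W_K$ followed by the push-forward under $X^l\to Z_K^l$. The identity of $X^j\times Z_K^l\times W_K$ factors through $Y'$, by means of a zero-cycle of degree one on the additional factors. So (3.3.1) belongs to $\mathfrak b$. Moreover, either some block contains two sources, or some block consists of a single source. In both cases $\alpha$ kills $E^{\otimes m}\otimes H^*(W)$, by (3.2).

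Suppose next $j=m$. Then $\pi$ is the graph of a permutation. Let
$$R=\mathrm{CH}^*(Z^m\times W\times W),$$
with the composition of correspondences relative to $Z^m$. Restriction to $X^m$, followed by push-forward along the diagonal of $X^m$, gives a ring homomorphism $\theta:R\to C(Y)$. It is equivariant for the symmetric group $\mathfrak S_m$, acting on $C(Y)$ by conjugation. The correspondence (3.3.1) is of the form $\sigma\circ\theta(a)$ with $\sigma\in\mathfrak S_m$ and $a\in R$.

Thus every $\gamma\in C(Y)$ can be written as
$$\gamma=\sum_{\sigma\in\mathfrak S_m}\sigma\circ\theta(a_\sigma)+\gamma',\tag{3.4.1}$$
where $\gamma'\in\mathfrak b$ kills $E^{\otimes m}\otimes H^*(W)$.

For $a\in R$, let $\bar a\in\mathrm{End}\,H^*(W)$ be the action of its restriction to a complex point of $Z^m$. Let $\mathfrak a$ be the kernel of $a\mapsto\bar a$. It is an $\mathfrak S_m$-stable ideal, and we claim that it is nilpotent.

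The classes of its elements lie in $H^{>0}(Z^m)\otimes H^*(W\times W)$. So some power of $\mathfrak a$ is homologically trivial. Push-forward along the diagonal of $Z^m$ is a ring homomorphism $R\to C(Z^m\times W)$. It is injective, since push-forward under a projection is a left inverse. As $I(Z^m\times W)$ is nilpotent, we get $\mathfrak a^t=0$ for some $t$.

Now let $\gamma\in I(Y)$, written as in (3.4.1). Let $u_1,\dots,u_m$ be a basis of $E$, and $u=u_1\otimes\cdots\otimes u_m$. For $w\in H^*(W)$, the component of $\gamma_*(u\otimes w)=0$ in $H^{mn}(X^m)\otimes H^*(W)$ is
$$\sum_\sigma\pm\,\sigma(u)\otimes\bar a_\sigma(w).$$
The $\sigma(u)$ are linearly independent. So $a_\sigma\in\mathfrak a$ for all $\sigma$. Since $\mathfrak a$ is $\mathfrak S_m$-stable and $\mathfrak a^t=0$, it follows that
$$I(Y)^t\subset\mathfrak b.\tag{3.4.2}$$

Finally, $(\mathfrak b\cdot I(Y))^{b+1}$ is spanned by products
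$$\beta_0\,(\alpha_0\gamma_0\beta_1)(\alpha_1\gamma_1\beta_2)\cdots(\alpha_{b-1}\gamma_{b-1}\beta_b)\,\alpha_b\gamma_b,\qquad\gamma_i\in I(Y).$$
The $b$ factors in parentheses belong to $I(Y')$, so these products vanish. With (3.4.2) we obtain $I(Y)^{(t+1)(b+1)}=0$. ∎

**3.5.** *Proof of* (0.4). Let $k$ be a countable algebraically closed field over which $W$ and the embedded $Z_i$ are defined. Their motives are finite-dimensional over $k$, by the injectivity of base change. Let $V_i$ be the space of equations of $X_i$. We take the tuple of equations to be generic over $k$, and put $K_i=k(V_1\times\cdots\times V_i)\subset\mathbb C$.

We claim that
$$I(X_1^{m_1}\times\cdots\times X_i^{m_i}\times W')$$
is nilpotent over $K_i$, for every smooth projective $k$-variety $W'$ with finite-dimensional motive. For $i=0$ this was noted in (3.1). For the inductive step, apply (3.4) over $K_{i-1}$ to $Z_i$ and $X_1^{m_1}\times\cdots\times X_{i-1}^{m_{i-1}}\times W'$. Its hypothesis is the claim for $i-1$ and the varieties $Z_i^l\times W'$.

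So $N(M)$ is nilpotent over $K_q$ for every finite sum $M$ of Tate twists of $h(Y)$. By (1.2), $M_{\mathbb C}$ satisfies (0.2), and hence so do its direct summands. ∎

**3.6.** *Proof of* (0.5). As in [22], we use weights to pass from pure to mixed motives. Let $\mathcal H$ be the category of direct summands of finite sums of Tate twists of $h(Y)$.

The Lefschetz standard conjecture holds for abelian varieties and projective spaces. It is stable under products and smooth hyperplane sections, and in characteristic zero it implies that homological and numerical equivalence agree [13]. So the image of $\mathcal H$ in homological motives is a semisimple abelian category [8].

By [4], there is an exact conservative weight complex functor from geometric motives to the bounded homotopy category of Chow motives. The associated spectral sequence converges to Betti cohomology and degenerates at $E_2$.

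Let $M$ be an object of the thick subcategory in (0.5) with zero Betti realization. Its weight complex is represented by a bounded complex $(P^\bullet,d)$ in $\mathcal H$. By the degeneration, the realization of $P^\bullet$ is acyclic. By semisimplicity, $P^\bullet$ is contractible modulo homological equivalence. Lifting a contracting homotopy to morphisms $h$ of Chow motives, we get
$$dh+hd=1-\nu,$$
where $\nu$ is a homologically trivial endomorphism of the complex. It is nilpotent by (0.4). So the automorphism $1-\nu$ is homotopic to zero, and $P^\bullet$ is contractible. Hence $M=0$. ∎

**3.7.** *Remark.* Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface whose primitive cohomology has dimension $b$. The $(b+1)$-st exterior power of its primitive motive (symmetric power, if $n$ is odd) has zero cohomology. So (0.1) for $X^{b+1}$ implies that $h(X)$ is finite-dimensional. Removing the restriction on the $m_i$ in (0.4) would therefore prove Kimura's conjecture for hypersurfaces.
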